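\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[british]{babel}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\Cs}{C_\#}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Hub Dynamics in Heterogeneously Coupled Maps:\\
a short proof by expansion of volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
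Pereira, van Strien and Tanzi showed that the hubs of a heterogeneous network
of chaotic circle maps follow one-dimensional reduced maps, up to a small
error, for an exponentially long time. We give a short, self-contained proof.
The initial conditions that lead to a large error are moved by a flow which
expands their volume exponentially. Since the phase space has volume one, they
must have exponentially small measure. Expanding and attracting hubs are
treated together, and no invariant measure or concentration inequality is
used. The proof needs only a $C^2$ coupling function, and gives the optimal
order of the error in terms of the heterogeneity of the network.
\end{abstract}

\tableofcontents

\section{Introduction}

In many networks a few nodes, the \emph{hubs}, receive far more connections
than the others. If the poorly connected nodes are chaotic, their many inputs
to a hub should average out, and the hub should then obey a low-dimensional
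law of its own. Pereira, van Strien and Tanzi \cite[Theorem A]{PvST} proved
this for Heterogeneously Coupled Maps (HCM). The main obstacle is feedback:
hubs act on the nodes that drive them, and this interaction has to be
controlled for exponentially long times and uniformly in the dimension.

This paper contains two results.

(i) \emph{An elementary proof of the reduction.} It takes up
Section~\ref{Sec:Proof}. Its only outside ingredients are Jacobi's formula for
the derivative of a determinant and Liouville's formula for the Jacobian of a
flow.

(ii) \emph{The range of validity.} On an $\eta$-heterogeneous network the
reduction holds with any small accuracy $\xi\ge K\eta$, where $K$ is a
constant. The statement printed in \cite{PvST} has no lower bound on $\xi$,
although the proof given there uses one. We show that a lower bound is
necessary and that ours has the best possible order
(Remark~\ref{Rem:Range} and Proposition~\ref{Prop:Sharp}).

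\subsection{Hub Dynamics and Informal Statement of Theorem~\ref{Thm:Main}}

\textbf{The Model.} Each node carries the circle map $x\mapsto\sigma x$ and
receives an input of size $1/\Delta$ along each incoming edge, $\Delta$ being
the largest degree. Replacing each input to a hub $j$ by its Lebesgue average
gives a circle map $g_j$, the \emph{reduced map}.

\begin{quote}
\textbf{Theorem A (Informal Statement).} \emph{Suppose that the degrees are
sufficiently heterogeneous and that the reduced maps are hyperbolic. Outside a
set of initial conditions of measure $e^{-c\Delta}$, each step of each hub $j$
agrees with $g_j$ to a prescribed accuracy, up to time $e^{c\Delta}$.}
\end{quote}

\noindent
\textbf{Idea of the Proof.} Let $t$ be the first time at which the inputs to
some hub deviate from their average. We perturb the orbit so that at time $t$
the neighbours of this hub move along a vector field whose divergence is the
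sum of the deviations. Hyperbolicity allows us to realise this motion by a
change of the initial condition which is exponentially damped backwards in
time from $t$. The resulting flow of initial conditions has almost the same
divergence, however large $t$ is. It therefore inflates the set of orbits
under consideration, and so that set is small.

\section{Setting and Statement of the Main Theorem}\label{Sec:Setting}

Let $A\in\{0,1\}^{N\times N}$ be the adjacency matrix of a directed graph, and
let $d_i=\sum_kA_{ik}$ be the in-degrees. The nodes $1,\dots,L$ are the
\emph{low degree nodes}, and the other $M=N-L$ nodes are the \emph{hubs};
$L,M\ge1$. Put
\[
\Delta=\max_id_i\ge1,\qquad \delta=\max_{i\le L}d_i .
\]
Given an integer $\sigma\ge2$, a function $h\in C^2(\T^2;\R)$ and
$\alpha\in\R$, define $F\colon\T^N\to\T^N$ by
\[
F_i(z)=\sigma z_i+\frac{\alpha}{\Delta}\sum_{k=1}^NA_{ik}h(z_i,z_k)\mod1,
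\]
and write $z(s)=F^s(z)$. For a hub $j$ we have $F_j(z)=g_j(z_j)+\xi_j(z)$,
with reduced map and fluctuation
\[
g_j(y)=\sigma y+\frac{\alpha d_j}{\Delta}\int_\T h(y,x)\,dx,\qquad
\xi_j(z)=\frac{\alpha}{\Delta}\sum_{k=1}^NA_{jk}
\Big[h(z_j,z_k)-\int_\T h(z_j,x)\,dx\Big].
\]
The two hypotheses below are those of \cite{PvST}. We write $N_r(\cdot)$ for
the $r$-neighbourhood of a set.

\begin{definition}\label{Def:Hyp}
Let $n,m\ge1$ be integers, $\lambda\in(0,1)$ and $r>0$. A circle map $g$ is
\emph{$(n,m,\lambda,r)$-hyperbolic} if it has an attracting set
$\Lambda=g(\Lambda)$, possibly empty, with the following properties, where
$\Upsilon$ is the complement of the basin of $\Lambda$:
\begin{enumerate}
\item $|(g^n)'|<\lambda$ on $N_r(\Lambda)$, and $|(g^n)'|>\lambda^{-1}$ on
$N_r(\Upsilon)$;
\item $g^k(y)\in N_r(\Lambda)$ whenever $y\notin N_r(\Upsilon)$ and $k\ge m$.
\end{enumerate}
\end{definition}

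\begin{definition}
The network is \emph{$\eta$-heterogeneous} if, for some $p,q\in[1,\infty)$
with $1/p+1/q=1$,
\begin{align}
\Delta^{-1}L^{1/p}\delta^{1/q}&<\eta,\tag{H1}\label{H1}\\
\Delta^{-1/p}M^{2/p}&<\eta,\tag{H2}\label{H2}\\
\Delta^{-1}ML^{1/p}&<\eta,\tag{H3}\label{H3}\\
\Delta^{-2}L^{1+2/p}\delta&<\eta.\tag{H4}\label{H4}
\end{align}
\end{definition}

\begin{mtheorem}\label{Thm:Main}
Fix $\sigma$, $h$, an interval $[\alpha_1,\alpha_2]$ and $(n,m,\lambda,r)$.
There are constants $\xi_0,C,K>0$ with the following property. Suppose that
$\alpha\in[\alpha_1,\alpha_2]$, that the network is $\eta$-heterogeneous, and
that every $g_j$ is $(n,m,\lambda,r)$-hyperbolic. Then for all
\[
K\eta\le\xi<\xi_0\qquad\text{and}\qquad
1\le T\le T_1:=\exp(C\Delta\xi^2)
\]
there is a set $\Omega_T\subset\T^N$ with $\Leb(\Omega_T)\ge1-(T+1)/T_1$ on
which
\[
|\xi_j(z(t))|<\xi\qquad\text{for all hubs $j$ and all $0\le t\le T$.}
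\]
\end{mtheorem}

\begin{remark}\label{Rem:Range}
In \cite[Theorem A]{PvST} the number $\eta$ is chosen first and the conclusion
is asserted for all $0<\xi<\xi_0$. Read literally, this is false, by part (a)
of the next proposition. The proof in \cite{PvST} fixes the accuracy first and
then takes $\eta$ small. Indeed, its closing estimate in Section 4.4 has the
exponent $-\Delta\epsilon^2/2+\mc O(\eta)\Delta$, with $\epsilon$ comparable
to $\xi$, which requires $\eta\lesssim\xi^2$. Theorem~\ref{Thm:Main} contains
that result and requires only $\eta\lesssim\xi$. By part (b), only the value
of $K$ can be improved in this condition.
\end{remark}

\begin{proposition}\label{Prop:Sharp}
Let $\sigma=2$, $\alpha=1/20$ and $h(y,x)=\sin4\pi y+\cos2\pi x$. All reduced
maps are then $(1,1,3/4,r)$-hyperbolic, and the following hold.
\begin{itemize}
\item[(a)] For each $\eta\in(0,1)$ there are $b>0$ and $\eta$-heterogeneous
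networks with a single hub and $\Delta\to\infty$ such that
$\Leb\{z:|\xi_N(z(1))|<b\}\to0$.
\item[(b)] Fix any $C>0$. For each small $\eta$ there are an
$\eta$-heterogeneous network and a value $\xi(\eta)$ for which the conclusion
of Theorem~\ref{Thm:Main} fails at time $t=T=1$. Moreover, $\xi(\eta)/\eta$
has a positive limit as $\eta\to0$.
\end{itemize}
\end{proposition}

This is proved in Appendix~\ref{App:Sharp}. It plays no part in the proof of
Theorem~\ref{Thm:Main}.

\subsection{Literature Review and Origin of the Method}

The closest work is \cite{PvST}, which follows the earlier study \cite{PvSL}
of hubs in random networks. Its proof modifies $F$ where fluctuations are
large, using a Fourier expansion of a coupling $h\in C^{10}$. It then builds
invariant cone fields, admissible manifolds and physical measures for the
modified map, estimates the stable holonomy, and applies Hoeffding's
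inequality. Expanding and attracting reduced maps are handled separately. We
know of no other proof of the theorem. We keep from \cite{PvST} the plan of
bounding a bad set at each time and summing, and the use of a trace to control
the variation of a determinant. None of its results is needed.

Two later works treat related systems. Bian, Lamb and Pereira \cite{BLP}
obtain a reduction for hubs with random node dynamics by shadowing, and verify
their hypotheses for random contractions. Ekstroem, Tanzi and Tenaglia
\cite{ETT} obtain concentration uniformly in time for strongly expanding,
weakly coupled maps, through an invariant class of densities. Neither covers
deterministic expanding nodes driving attracting hubs.

The tools that we combine come from other subjects.
\begin{itemize}
\item \textbf{Deformation of configurations.} Bounding a probability through
an injective deformation and its Jacobian is the basis of Mermin--Wagner
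arguments \cite{Ric,MP}. A related change of variables is used for random
matrices \cite{Joh}.
\item \textbf{Boundary value problems for orbits.} Prescribing expanding
coordinates at the end of an orbit and contracting ones at its start goes back
to Shilnikov \cite{SSTC}. Lemma~\ref{Lem:Linear} is an exponential dichotomy
estimate of the kind used in shadowing \cite{Pal}.
\item \textbf{Determinants along orbits.} Identity \eqref{Eq:Hill} is an
elementary relative of Hill's formula \cite{BT}. Formulas for divergences
along hyperbolic orbits also appear in linear response theory \cite{NT}.
\end{itemize}

\section{Sketch of the Proof and the Use of a Flow}

\subsection{The Example of a Star Network}

Suppose that one hub receives input from $L$ nodes which receive none. At any
time these nodes are uniformly distributed on $\T^L$. For
$\phi\in C^1(\T)$ with mean zero, consider
\[
B=\Big\{x\in\T^L:\ \sum_k\phi(x_k)\ge\xi L\Big\}.
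\]
Let $\Phi$ be a primitive of $\phi$ on $\T$. The flow $\dot x_k=\Phi(x_k)$ has
divergence $\sum_k\phi(x_k)$. On a trajectory starting in $B$, this stays
above $\xi L/2$ for a time $c\xi$, where $c>0$ depends only on $\phi$. The
image of $B$ has volume at most one, so $\Leb(B)\le\exp(-cL\xi^2/2)$.

\subsection{Steps of the Proof}

To run this argument at time $t$ of the coupled system we proceed as follows.
\begin{itemize}
\item[(i)] Before the first large fluctuation, each hub expands until some
time $\tau_j$ and contracts afterwards. Low degree nodes expand throughout,
and we give them $\tau_i=t$.
\item[(ii)] The numbers $z_i(\tau_i)$ are local coordinates, and the orbit
depends on them with bounds that are independent of $N$ and $t$.
\item[(iii)] We write the flow of the example in these coordinates. The change
of coordinates adds only a small error to its divergence.
\end{itemize}

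\paragraph{Notation.} Vectors carry the maximum norm $|\cdot|$, and $\T^N$
carries the corresponding distance. The letter $\Cs$ denotes constants
depending only on $\sigma,h,\alpha_1,\alpha_2,n,m,\lambda$. The partial
derivatives of $h$ are $h_1,h_2$. The main parameter of the network is
\begin{equation}\label{Eq:Gamma}
\gamma:=\frac{L\delta}{\Delta^2}+\frac M\Delta,\qquad\text{which satisfies}
\qquad\sum_id_i\le\gamma\Delta^2\quad\text{and}\quad1\le M\le\gamma\Delta .
\end{equation}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}

The derivative of $F$ is
\begin{equation}\label{Eq:DF}
(D_zF\,v)_i=a_i(z)v_i+\frac\alpha\Delta\sum_kA_{ik}h_2(z_i,z_k)v_k,\qquad
a_i(z):=\sigma+\frac\alpha\Delta\sum_kA_{ik}h_1(z_i,z_k).
\end{equation}
For a hub $j$ and a function $\phi$ in the family
$\mc F=\{\pm\alpha h,\pm\alpha h_1\}\subset C^1(\T^2)$, put
\[
\phi^\circ(y,x)=\phi(y,x)-\int_\T\phi(y,x')\,dx',\qquad
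S_j^\phi(z)=\frac1\Delta\sum_kA_{jk}\phi^\circ(z_j,z_k).
\]
Then
\begin{equation}\label{Eq:Hub}
\xi_j=S_j^{\alpha h},\qquad a_j(z)=g_j'(z_j)+S_j^{\alpha h_1}(z).
\end{equation}
Since $d_i\le\Delta$, the functions $a_i$, $S_j^\phi$ and $g_j'$ are bounded
by $\Cs$ and are $\Cs$-Lipschitz.

Call a point $z$ \emph{$\xi$-good} if $S_j^\phi(z)<\xi$ for all hubs $j$ and
all $\phi\in\mc F$. In particular $|\xi_j(z)|<\xi$ at such a point. Let
$\mc B_t$ be the set of $z$ such that $z(0),\dots,z(t-1)$ are $\xi$-good and
$z(t)$ is not. The theorem will follow from the next estimate.

\begin{proposition}\label{Prop:Bad}
There are $c,\xi_0\in(0,1)$, depending only on the same data as $\Cs$, such
that if every $g_j$ is $(n,m,\lambda,r)$-hyperbolic, $0<\xi<\xi_0$ and
$\gamma\le c\xi$, then
\[
\Leb(\mc B_t)\le4M(m+1)^M\exp(-c\Delta\xi^2/2)\qquad\text{for all }t\ge0.
\]
\end{proposition}

We fix $t\ge0$ until this proposition is proved, and set
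$\dist_t(z,z')=\max_{0\le s\le t}\dist(z(s),z'(s))$.

\subsection{Switching Times of the Hubs}

Let $t_*=\max(t-n+1,0)$. For a hub $j$ and $0\le s<t_*$ define the
\emph{block}
\[
P_j(z,s)=\big|a_j(z(s))\cdots a_j(z(s+n-1))\big|.
\]
A \emph{schedule} is an integer vector $\tau=(\tau_1,\dots,\tau_N)$ with
$\tau_i=t$ for low degree nodes and $0\le\tau_j\le t_*$ for hubs. Let $U_\tau$
be the open set of $z\in\T^N$ such that, for all hubs $j$ and all
$0\le s<t_*$,
\begin{equation}\label{Eq:U}
P_j(z,s)>\lambda^{-1/2}\ \text{ if }s<\tau_j,\qquad
P_j(z,s)<\lambda^{1/2}\ \text{ if }s\ge\tau_j+m.
\end{equation}
If $z\in U_\tau\cap U_{\tau'}$, then $\tau_j'\le\tau_j+m$ for every hub, since
otherwise both inequalities would hold at $s=\tau_j+m$. Each point thus lies
in at most $(m+1)^M$ of these sets, and
\begin{equation}\label{Eq:Overlap}
\sum_\tau\Leb(U_\tau)\le(m+1)^M.
\end{equation}

\begin{lemma}\label{Lem:Switch}
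There is $\epsilon>0$, depending only on the same data as $\Cs$, with the
following property. To each $z$ such that $z(0),\dots,z(t-1)$ are
$\epsilon$-good one can assign, measurably, a schedule $\tau(z)$ with
\[
\{z':\dist_t(z,z')\le\epsilon\}\subset U_{\tau(z)}.
\]
\end{lemma}

\begin{proof}
Fix a hub $j$, and write $y_s=z_j(s)$ and $Q=|(g_j^n)'|$. By
Definition~\ref{Def:Hyp}, if $Q(y)\le\lambda^{-1}$ then
$y\notin N_r(\Upsilon)$, and hence $Q(g_j^k(y))<\lambda$ for all $k\ge m$.

For $s<t$ we have $\dist(y_{s+1},g_j(y_s))<\epsilon$. Therefore
$\dist(y_{s+k},g_j^k(y_s))\le\Cs\epsilon$ whenever $k\le2m+n$ and $s+k\le t$.
As $Q$ is $\Cs$-Lipschitz, it follows that
\begin{equation}\label{Eq:Trap}
Q(y_s)\le\lambda^{-1}\quad\Longrightarrow\quad
Q(y_{s+k})<\lambda+\Cs\epsilon\quad\text{for }m\le k<2m,\ s+k\le t.
\end{equation}
If $\dist_t(z,z')\le\epsilon$, then \eqref{Eq:Hub} gives
$|a_j(z'(s))-g_j'(y_s)|\le\Cs\epsilon$ for $s<t$. By the chain rule,
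\begin{equation}\label{Eq:Block}
|P_j(z',s)-Q(y_s)|\le\Cs\epsilon\qquad\text{for }0\le s<t_*.
\end{equation}
Choose $\epsilon$ so that $\lambda+2\Cs\epsilon<\lambda^{1/2}$ and
$\lambda^{-1}-\Cs\epsilon>\lambda^{-1/2}$.

Let $\tau_j(z)$ be the least $s<t_*$ with $Q(y_s)\le\lambda^{-1}$, or $t_*$ if
there is none. The first inequality of \eqref{Eq:U} holds for $z'$ by
\eqref{Eq:Block}. The second is vacuous if $\tau_j=t_*$. Otherwise, applying
\eqref{Eq:Trap} successively at $s=\tau_j,\tau_j+m,\tau_j+2m,\dots$ gives
$Q(y_s)<\lambda+\Cs\epsilon$ for $\tau_j+m\le s\le t$, and \eqref{Eq:Block}
applies again.
\end{proof}

\subsection{The Linearised Orbit Equation}

Fix a schedule $\tau$. For $z\in U_\tau$ define a linear map $\mc L_z$ of
$\R^{N(t+1)}$, acting on sequences $v=(v(0),\dots,v(t))$ in $\R^N$, by
$\mc L_zv=(e,w)$, where
\[
e(s)=v(s+1)-D_{z(s)}F\,v(s)\quad(0\le s<t),\qquad
w_i=v_i(\tau_i)\quad(1\le i\le N).
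\]
Define $\mu\in(0,1)$ by $\mu^2=\max(2/3,\lambda^{1/(2n)})$.

\begin{lemma}\label{Lem:Linear}
There is $\gamma_0>0$, depending only on the same data as $\Cs$, such that the
following hold if $\gamma\le\gamma_0$, $z\in U_\tau$ and $\mc L_zv=(e,w)$.
\begin{itemize}
\item[(a)] $|v|\le\Cs|(e,w)|$. Thus $\mc L_z$ is invertible, and each row of
$\mc L_z^{-1}$ has $\ell^1$ norm at most $\Cs$.
\item[(b)] If $e=0$ and $w_j=0$ for all hubs $j$, then
$|v(s)|\le\Cs\mu^{t-s}|w|$ for $0\le s\le t$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le s\le s'\le t$ put $\pi_i(s,s')=\prod_{s\le l<s'}a_i(z(l))$. We claim
that
\begin{equation}\label{Eq:Dich}
|\pi_i(s,s')|^{-1}\le\Cs\mu^{2(s'-s)}\ \text{ if }s'\le\tau_i,\qquad
|\pi_i(s,s')|\le\Cs\mu^{2(s'-s)}\ \text{ if }s\ge\tau_i.
\end{equation}
If $\gamma\le1/2$, then $L\ge\Delta-M\ge\Delta/2$, so
$\delta/\Delta\le2\gamma$. For small $\gamma_0$ every low degree node thus has
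$a_i\ge\sigma-\Cs\gamma\ge3/2$, which gives \eqref{Eq:Dich} because
$\tau_i=t$. For a hub we use \eqref{Eq:U} and $|a_i|\le\Cs$. In the first
case, append fewer than $n$ factors to obtain a product of blocks starting
before $\tau_i$. In the second, remove at most $m$ initial factors and fewer
than $n$ final ones to obtain a product of blocks starting at or after
$\tau_i+m$. This proves the claim.

By \eqref{Eq:DF}, each coordinate satisfies a scalar recursion
\[
v_i(s+1)=a_i(z(s))v_i(s)+f_i(s),\qquad
|f_i(s)|\le|e_i(s)|+\frac{\Cs}\Delta\sum_kA_{ik}|v_k(s)|.
\]
Solving it forwards and backwards from $v_i(\tau_i)=w_i$ gives
\[
v_i(s)=
\begin{cases}
\pi_i(\tau_i,s)\,w_i+\sum_{\tau_i\le l<s}\pi_i(l+1,s)f_i(l),&s\ge\tau_i,\\[3pt]
\pi_i(s,\tau_i)^{-1}w_i-\sum_{s\le l<\tau_i}\pi_i(s,l+1)^{-1}f_i(l),&s<\tau_i.
\end{cases}
\]
So by \eqref{Eq:Dich},
\begin{equation}\label{Eq:Green}
|v_i(s)|\le\Cs\mu^{2|s-\tau_i|}|w_i|+\Cs\sum_{0\le l<t}\mu^{2|s-l|}|f_i(l)|.
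\end{equation}
Take $\rho=1$ for (a) and $\rho=\mu$ for (b), and put
\[
\nu_i=\max_s\rho^{s-t}|v_i(s)|,\qquad R=|(e,w)|.
\]
In both cases $\sum_l\mu^{2|s-l|}\rho^{t-l}\le\Cs\rho^{t-s}$. In case (b) we
also have $e=0$, and $\tau_i=t$ whenever $w_i\ne0$. Hence in both cases
\eqref{Eq:Green} yields
\[
\nu_i\le\Cs R+\frac{\Cs}\Delta\sum_kA_{ik}\nu_k .
\]
Substitute this inequality into itself once, and use \eqref{Eq:Gamma}:
\[
\nu_i\le\Cs R+\frac{\Cs}{\Delta^2}\sum_kA_{ik}d_k\cdot\max_l\nu_l
\le\Cs R+\Cs\gamma\max_l\nu_l .
\]
If $\Cs\gamma_0\le1/2$, this gives $\max_i\nu_i\le2\Cs R$, which proves both
statements.
\end{proof}

\subsection{A Vector Field whose Divergence is the Fluctuation}

\begin{lemma}\label{Lem:Field}
Let $\gamma\le\gamma_0$. For each schedule $\tau$, hub $j$ and $\phi\in\mc F$
there is a $C^1$ vector field $V$ on $U_\tau$ such that, for all
$z\in U_\tau$,
\begin{align}
|D_zF^s\,V(z)|&\le\Cs\mu^{t-s}\qquad(0\le s\le t),\label{Eq:Speed}\\
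\big|\Div V(z)-\Delta S_j^\phi(z(t))\big|&\le\Cs\gamma\Delta.\label{Eq:Div}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: coordinates.} Define the $C^2$ map
$\Psi(z)=(z_i(\tau_i))_{i=1}^N$, and let $J(z)=|\det D_z\Psi|$. The linear
substitution $v\mapsto(v(0),e)$ is triangular with unit diagonal. In the new
variables $\mc L_z$ leaves $e$ unchanged, and $w$ is $D_z\Psi\,v(0)$ plus a
linear function of $e$. Therefore
\begin{equation}\label{Eq:Hill}
J(z)=|\det\mc L_z|\ne0,
\end{equation}
and $\zeta=\Psi(z)$ is a system of local coordinates near each point of
$U_\tau$. Note that $\zeta_k=z_k(t)$ for $k\le L$, and that
\begin{equation}\label{Eq:Lift}
\big(D_zF^s(D_z\Psi)^{-1}w\big)_{s=0}^t=\mc L_z^{-1}(0,w)
\qquad\text{for all }w\in\R^N.
\end{equation}

\textbf{Step 2: the vector field.} Since $\phi^\circ(y,\cdot)$ has mean zero,
$\Phi(y,x)=\int_0^x\phi^\circ(y,x')\,dx'$ defines a function on $\T^2$, with
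$\|\Phi\|_{C^1}\le\Cs$. Set
\[
V(z)=(D_z\Psi)^{-1}w(z),\qquad
w_k(z)=\begin{cases}A_{jk}\Phi(z_j(t),z_k(t)),&k\le L,\\0,&k>L.\end{cases}
\]
This field is $C^1$, and \eqref{Eq:Speed} follows from \eqref{Eq:Lift} and
Lemma~\ref{Lem:Linear}(b). In the coordinates $\zeta$ the field has components
$w_k$, and Lebesgue measure is $J^{-1}d\zeta$. Hence
\begin{equation}\label{Eq:Split}
\Div V=\sum_{k\le L}\frac{\partial w_k}{\partial\zeta_k}-D(\log J)\,V.
\end{equation}

\textbf{Step 3: the main term.} By the chain rule,
\[
\sum_{k\le L}\frac{\partial w_k}{\partial\zeta_k}
=\sum_{k\le L}A_{jk}\phi^\circ(z_j(t),z_k(t))
+\sum_{k\le L}A_{jk}\,\partial_1\Phi(z_j(t),z_k(t))\,
\frac{\partial z_j(t)}{\partial\zeta_k}.
\]
The first sum differs from $\Delta S_j^\phi(z(t))$ by at most $M$ bounded
terms. By \eqref{Eq:Lift}, the numbers $\partial z_j(t)/\partial\zeta_k$ are
entries of a single row of $\mc L_z^{-1}$, so the second sum is at most $\Cs$
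in modulus by Lemma~\ref{Lem:Linear}(a). The total error is at most
$\Cs M\le\Cs\gamma\Delta$.

\textbf{Step 4: the Jacobian term.} Let $\dot{\mc L}$ be the derivative of the
matrix $\mc L_z$ with respect to $z$ in the direction $V(z)$. By
\eqref{Eq:Hill} and Jacobi's formula,
\[
D(\log J)\,V=\Tr(\mc L_z^{-1}\dot{\mc L}).
\]
The entries of $\mc L_z^{-1}$ are bounded by $\Cs$, so it suffices to bound
the sum of the moduli of the entries of $\dot{\mc L}$. The only non-constant
entries of $\mc L_z$ are those of the matrices $-D_{z(s)}F$, $0\le s<t$. By
\eqref{Eq:DF}, the $i$-th row of $DF$ consists of the constant $\sigma$ and of
$2d_i$ terms which are $(\Cs/\Delta)$-Lipschitz. By \eqref{Eq:Speed}, the
point $z(s)$ moves with speed at most $\Cs\mu^{t-s}$. Therefore
\[
|D(\log J)\,V|\le\Cs\sum_{0\le s<t}\mu^{t-s}\sum_i\frac{d_i}\Delta
\le\Cs\gamma\Delta .
\]
Together with \eqref{Eq:Split} and Step 3, this proves \eqref{Eq:Div}.
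\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Bad} and of Theorem~\ref{Thm:Main}}

\begin{proof}[Proof of Proposition~\ref{Prop:Bad}]
Take $\xi_0=\min(\epsilon,\gamma_0,1/2)$; the constant $c<1$ is chosen below.
Then $\gamma\le\gamma_0$, and Lemma~\ref{Lem:Switch} applies to every point of
$\mc B_t$. The set $\mc B_t$ is the union, over $j$, $\phi$ and $\tau$, of the
sets
\[
B=\{z\in\mc B_t:\ S_j^\phi(z(t))\ge\xi,\ \tau(z)=\tau\}.
\]
Fix one of them, and let $X_u$ be the local flow on $U_\tau$ of the field $V$
from Lemma~\ref{Lem:Field}.

Let $z\in B$. By \eqref{Eq:Speed}, $\dist_t(z,X_uz)\le\Cs u$ for as long as
the trajectory exists. If $c$ is small, then for $0\le u\le c\xi$ the
trajectory cannot leave $\{z':\dist_t(z,z')\le\epsilon\}$. This is a compact
subset of $U_\tau$ by Lemma~\ref{Lem:Switch}, so the trajectory exists up to
time $c\xi$. Since $S_j^\phi$ is $\Cs$-Lipschitz, \eqref{Eq:Div} gives
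\[
\Div V(X_uz)\ge\Delta(\xi-\Cs u-\Cs\gamma)\ge\Delta\xi/2
\qquad(0\le u\le c\xi),
\]
again if $c$ is small.

The map $X_{c\xi}$ is a $C^1$ diffeomorphism from an open neighbourhood of $B$
onto a subset of $U_\tau$. By Liouville's formula its Jacobian at $z\in B$ is
$\exp\int_0^{c\xi}\Div V(X_uz)\,du$. Hence
\[
\Leb(U_\tau)\ge\Leb(X_{c\xi}B)\ge e^{c\Delta\xi^2/2}\Leb(B).
\]
Now sum over $\tau$ using \eqref{Eq:Overlap}, and then over the at most $4M$
pairs $(j,\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We take $K\ge2$, so that $\eta<1/2$. Conditions \eqref{H3} and \eqref{H4} give
$M/\Delta<\eta$ and $\gamma<2\eta$. In particular $L\ge\Delta-M\ge\Delta/2$.
We also have
\[
M^2/\Delta<2\eta^2 .
\]
Indeed, if $p\ge2$ then \eqref{H2} gives $M^2/\Delta<\eta^p\le\eta^2$, and if
$p<2$ then \eqref{H3} gives $M\sqrt{\Delta/2}\le ML^{1/p}<\eta\Delta$. Since
$\eta\le\xi/K$, a large enough $K$ ensures that $\gamma\le c\xi$ and
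\[
\log\big(4M(m+1)^M\big)\le\Cs M^2\le2\Cs K^{-2}\Delta\xi^2\le c\Delta\xi^2/4 .
\]
With $C=c/4$, Proposition~\ref{Prop:Bad} gives $\Leb(\mc B_t)\le1/T_1$ for
every $t\ge0$. The set $\Omega_T=\T^N\setminus\bigcup_{0\le t\le T}\mc B_t$
thus has measure at least $1-(T+1)/T_1$. If $z\in\Omega_T$, then $z(t)$ is
$\xi$-good for all $0\le t\le T$.
\end{proof}

\section{Conclusions and Further Developments}

\textbf{What the network has to satisfy.} Condition \eqref{H1} was not used,
and \eqref{H2}--\eqref{H4} entered only in the last proof. By
Proposition~\ref{Prop:Bad}, the conclusion of Theorem~\ref{Thm:Main} holds on
any network with hyperbolic reduced maps as soon as
\[
K\Big(\frac{L\delta}{\Delta^2}+\sqrt{\frac M\Delta}\,\Big)\le\xi<\xi_0,
\]
for a suitable constant $K$. For a fixed accuracy it is therefore enough that
$L\delta\ll\Delta^2$ and $M\ll\Delta$.

\subsection{Open Problems}

Two problems posed in \cite{PvST} are not settled by our argument.
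\begin{enumerate}
\item \textbf{Problem:} \emph{allow a nonlinear expanding local map.}
Linearity is used in Step 4 of Lemma~\ref{Lem:Field}, where only the coupling
contributes to the distortion.
\item \textbf{Problem:} \emph{allow reduced maps that are not hyperbolic.}
Hyperbolicity is used only in Lemma~\ref{Lem:Switch}, where it prevents a hub
from returning from contraction to expansion.
\end{enumerate}

\appendix
\section{Proof of Proposition~\ref{Prop:Sharp}}\label{App:Sharp}

For the given $\sigma$, $\alpha$ and $h$,
\[
g_j(y)=2y+\frac{\alpha d_j}\Delta\sin4\pi y,\qquad
\xi_j(z)=\frac\alpha\Delta\sum_kA_{jk}\cos2\pi z_k .
\]
Thus $g_j'\ge2-\pi/5>4/3$, and Definition~\ref{Def:Hyp} holds with
$\Lambda=\emptyset$. Probabilities below refer to Lebesgue measure on the
initial conditions.

\begin{proof}[Proof of (a)]
Fix a small rational $\beta\in(0,\eta^3/4)$, and let $L\to\infty$ with
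$\beta L$ an integer. Let the hub $N=L+1$ receive an edge from every low
degree node, so that $\Delta=L$. Let each low degree node receive edges from
exactly $\delta=\beta L$ low degree nodes. Define $p$ by $L^{1/p}=2/\eta$, so
that $q\le2$ for large $L$. The left-hand sides of \eqref{H1}--\eqref{H4} are
\[
\beta^{1/q},\qquad\eta/2,\qquad2/(\eta L),\qquad4\beta/\eta^2,
\]
and for large $L$ all four are less than $\eta$.

For $i\le L$ we have $z_i(1)=2z_i+\alpha\beta\sin4\pi z_i+R_i$, where
$R_i=\alpha L^{-1}\sum_kA_{ik}\cos2\pi z_k$ has $L^2$ norm at most
$\alpha L^{-1/2}$. By the law of large numbers, $\xi_N(z(1))$ converges in
probability to
\[
\alpha\int_\T\cos(4\pi x+2\pi\alpha\beta\sin4\pi x)\,dx
=-\pi\alpha^2\beta+\mc O(\beta^2).
\]
This limit is nonzero for small $\beta$. Take $b$ to be half its modulus.
\end{proof}

\begin{proof}[Proof of (b)]
Let $Z$ be a centred normal variable of variance $\alpha^2/2$, and put
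$x_0=\sqrt{(\log4)/C}$. Fix $M$ so large that $\mathbb P(|Z|<x_0)^M<1/4$. Take
$M$ disjoint stars, each with $\Delta=\lceil2M^3/\eta^2\rceil$ leaves pointing
to its hub. Then $L=M\Delta$ and $\delta=0$, and \eqref{H1}--\eqref{H4} hold
with $p=q=2$.

Put $\xi=x_0/\sqrt\Delta$. Then $T_1=4$, and $\xi/\eta\to x_0/\sqrt{2M^3}$ as
$\eta\to0$. For $T=1$ the conclusion of Theorem~\ref{Thm:Main} would say that
$\max_j|\xi_j(z(1))|<\xi$ with probability at least $1/2$. However, at time
$1$ the leaves are independent and uniformly distributed. By the central limit
theorem, that probability tends to $\mathbb P(|Z|<x_0)^M<1/4$ as $\eta\to0$.
\end{proof}

\end{document}
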